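\documentclass{amsart}
\usepackage{amsfonts}
\usepackage{amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\uu}{{\mathfrak u}}
\newcommand{\wb}{\bar w_0}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem*{lemma}{Lemma}
\newtheorem*{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}

\title{Schubert problems over valued fields in all Lie types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

This paper concerns the solutions of a Schubert problem whose flags
are defined over a valued field.  Let $G$ be a split, simply
connected, almost simple group over $\Q$, with Borel subgroup $B$, Weyl
group $W$, and longest element $w_0$ of length $N$.  A {\em flag\/} is
a point of $G/B$.  Given a flag $D = gB$ and $u \in W$, the Schubert
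cell $X_u(D) = gBw_0uB/B$ has codimension $\ell(u)$.  A {\em Schubert
problem\/} is a sequence $(u_1,\dots,u_m)$ in $W$, with $m \geq 3$ and
$\sum \ell(u_j) = N$.  If $D_1,\dots,D_m$ are general flags, then
\[ X_{u_1}(D_1) \cap \dots \cap X_{u_m}(D_m) \]
is a transversal intersection consisting of finitely many flags
\cite{kleiman}.  These are the {\em solutions\/} of the problem, and we
denote their number by $c$.  The case $m=3$ gives the Schubert
structure constants of $G/B$.

It is an old problem to express $c$ as a positive count.  Positive
formulas were recently given by Spink and Tewari \cite{spink.tewari}
and by Lam \cite{lam}, and Hodges and Yin \cite{hodges.yin} have proved
that the structure constants of type A belong to the counting class
$\#\mathrm{P}$.  Hodges and Yin take three flags over a suitable valued
field and sort the solutions by the valuations of their Deodhar
parameters.  The central step of their proof shows that these
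valuations are linearly independent for every solution.  It is carried
out for $GL_n$, and we know of no analogue for other groups.

Our main result is such an independence theorem for every Lie type and
any number of flags.  We describe the flags $D_j$ by $(m-2)N$
parameters $t$.  Each pair of cyclically consecutive flags defines a
Richardson variety containing the solution, and the Deodhar parameters
of the solution in these $m$ varieties form a second list $p$ of
$(m-2)N$ elements.  We prove that if the valuations of $t$ are linearly
independent, then so are those of $p$.  Moreover, the lattices spanned
by the two lists have covolumes in a fixed ratio $\kappa$, which equals
one when $G$ is simply laced.  The idea of computing the rank of one
tensor in two ways is due to Hodges and Yin.  What is new here is the
identity which supplies this tensor.  We obtain it from Matsumoto's
central extension of $G$ \cite{matsumoto}; it is close in spirit to the
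$K_2$-classes which Fock and Goncharov attach to configurations of
flags \cite{fock.goncharov}.

A second old problem, studied by Sottile \cite{sottile}, asks if all
$c$ solutions can be real.  Vakil proved this for Grassmannians
\cite{vakil} (see also \cite{mtv}) and Purbhoo for maximal orthogonal
Grassmannians \cite{purbhoo:reality}; for flag manifolds see
\cite{sottile}, \cite{rsss}.  The statement about covolumes moves this
question into a unipotent group.  We show that when $G$ is simply
laced, all solutions can be real provided that a certain equation
$x_1 \cdots x_m = 1$ in this group has only the trivial solution.

We stress that neither problem is settled here in full.  We do not
prove that the structure constants of types B, C, and D are in
$\#\mathrm{P}$, and our criterion for reality does not apply to all
Schubert problems.

Sections \ref{sec:ext} and \ref{sec:param} recall the facts we need
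about central extensions and Richardson varieties.  The main theorem is
proved in Section \ref{sec:val} and applied to real solutions in
Section \ref{sec:rigid}.  Section \ref{sec:rules} explains what is
still missing for a counting rule.

\section{A central extension}
\label{sec:ext}

Let $T \subset B$ be a split maximal torus, let $B^-$ be the opposite
Borel subgroup, and let $U$ and $U^-$ be the unipotent radicals of $B$
and $B^-$.  For each root $\alpha$ we have the Chevalley generators
$x_\alpha(a)$ and the elements
\[ n_\alpha(a) = x_\alpha(a)\, x_{-\alpha}(-a^{-1})\, x_\alpha(a) \,,
   \qquad h_\alpha(a) = n_\alpha(a)\, n_\alpha(1)^{-1} \,. \]
For a simple root $\alpha_i$ we write $x_i$, $n_i$, $h_i$, and we put
$y_i = x_{-\alpha_i}$ and $\bar s_i = n_i(-1)$.  Let $(\ ,\ )$ be the
$W$-invariant form on the coroot lattice $Y$, scaled so that
$d_\alpha = (\alpha^\vee,\alpha^\vee)/2$ is one for long roots.  Set
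$d_i = d_{\alpha_i}$.

Let $K$ be a field of characteristic zero with a valuation
$\nu : K^* \to \Gamma$, where $\Gamma$ is an ordered $\Q$-vector space.
All valuations in this paper are assumed to be trivial on $\Q$.  Define
\[ \{a,b\} = \nu(a) \otimes \nu(b) - \nu(b) \otimes \nu(a)
   \in \Gamma \otimes \Gamma \,. \]
This symbol is bimultiplicative.  It satisfies $\{a,1-a\} = 0$, because
$\nu(a)$ and $\nu(1-a)$ are equal unless one of them is zero.
Matsumoto's theorem \cite[\S 5]{matsumoto} therefore produces a central
extension $\widetilde G$ of $G(K)$ by $\Gamma \otimes \Gamma$, together
with lifts of the elements $x_\alpha(a)$ which satisfy the Steinberg
relations.  We give the lifts the same names, and define $n_\alpha(a)$
and $h_\alpha(a)$ in $\widetilde G$ by the formulas above.  Let
$\widetilde T$ and $\widetilde N$ be the inverse images of $T(K)$ and of
its normalizer.  We will use the following properties
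\cite[\S 5]{matsumoto}, \cite[\S\S 6--7]{steinberg}.
\begin{enumerate}
\item[(a)] The lifts generate subgroups mapping isomorphically to
  $U(K)$ and $U^-(K)$, which we again call $U$ and $U^-$.  Conjugation
  by $\widetilde N$ takes lifts of root elements to lifts of root
  elements.
\item[(b)] The element $h_i(a)h_i(b)h_i(ab)^{-1}$ is equal to
  $d_i\{a,b\}$, and the commutator of $h_i(a)$ and $h_j(b)$ is equal to
  $(\alpha_i^\vee,\alpha_j^\vee)\{a,b\}$.
\item[(c)] $n_i(1)\,h_j(a)\,n_i(1)^{-1} =
  h_j(a)\,h_i(a^{-\langle \alpha_i,\alpha_j^\vee\rangle})$.
\item[(d)] Since the symbol vanishes on $\Q^*$, the elements
  $x_\alpha(a)$ with $a \in \Q$ generate a copy of $G(\Q)$.
\end{enumerate}
The elements of $\widetilde N \cap G(\Q)$ will be called {\em
constants}.  It follows from (a) and the Bruhat decomposition of $G(K)$
that each element of $\widetilde G$ lies in $UnU$ for a unique
$n \in \widetilde N$.  It also follows that $UnUn'U = Unn'U$ when the
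lengths of the images of $n$ and $n'$ in $W$ add up.  For cosets in
$\widetilde G/U$ we define $\delta(gU,g'U)$ to be the element
$n \in \widetilde N$ for which $g^{-1}g' \in UnU$.

Set $E = Y \otimes \Gamma$, and extend the form on $Y$ to a pairing
$E \times E \to \Gamma \otimes \Gamma$ by
$(\lambda \otimes \gamma, \mu \otimes \gamma') =
(\lambda,\mu)\, \gamma \otimes \gamma'$.  This pairing is not
symmetric.  Let $H$ be the set $E \times (\Gamma \otimes \Gamma)$ with
the group law
\[ (e,\theta)(e',\theta') = (e+e',\ \theta + \theta' + (e,e')) \,. \]
The group $W$ acts on $H$ through $E$.  Put
$\sigma(e) = (e, \tfrac12 (e,e))$.

\begin{lemma}
There is a homomorphism $\psi : \widetilde N \to H \rtimes W$ which
maps $h_i(a)$ to $\sigma(\alpha_i^\vee \otimes \nu(a))$ and maps each
constant to its image in $W$.
\end{lemma}

\begin{proof}
The group $\widetilde T$ is presented by its central subgroup
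$\Gamma \otimes \Gamma$ and the elements $h_i(a)$, subject to the
relations (b).  In $H$ we have
\[ \sigma(e)\sigma(e')\sigma(e+e')^{-1} =
   \big(0,\ \tfrac12 ((e,e') - (e',e))\big) \,, \]
and the commutator of $\sigma(e)$ and $\sigma(e')$ is twice this
central element.  The elements $\sigma(\alpha_i^\vee \otimes \nu(a))$
therefore satisfy (b), so $\psi$ exists on $\widetilde T$.  If $e$ and
$e'$ both belong to $Y \otimes \nu(a)$, then
$\sigma(e)\sigma(e') = \sigma(e+e')$.  By (c) this shows that $\psi$
turns conjugation by a constant into the action of $W$.  Finally,
$\widetilde N$ is the product of $\widetilde T$ and the group of
constants.  These groups meet in $T(\Q)$, on which $\psi$ is trivial.
\end{proof}

For $n \in \widetilde N$, let $\Theta(n) \in \Gamma \otimes \Gamma$ be
the second coordinate of the $H$-component of $\psi(n)$.  Suppose that
$n$ is a product of $n_{i_1}(-a_1^{-1}), \dots, n_{i_r}(-a_r^{-1})$, in
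this order, with constants inserted anywhere.  Moving the elements of
$W$ to the right we find that
\[ \psi(n) = \sigma(\beta_1 \otimes \nu(a_1)) \cdots
   \sigma(\beta_r \otimes \nu(a_r)) \cdot w \,, \]
where $w \in W$ and $\beta_k$ is a coroot in the orbit of
$\alpha_{i_k}^\vee$.  Hence
\begin{equation}
\label{eqn:theta}
\Theta(n) = \sum_k d_{i_k}\, \nu(a_k) \otimes \nu(a_k) +
   \sum_{k<l} (\beta_k,\beta_l)\, \nu(a_k) \otimes \nu(a_l) \,.
\end{equation}
The matrix of coefficients in this expression is triangular, with
determinant $d_{i_1} \cdots d_{i_r}$.

\section{Deodhar parameters}
\label{sec:param}

Let $u \leq z$ be elements of $W$, and fix a reduced word
$(i_1,\dots,i_\ell)$ for $z$.  This word has a unique {\em positive\/}
subword for $u$.  This is a subword with product $u$ such that, for
every $k$, the product of its letters before position $k$ sends
$\alpha_{i_k}$ to a positive root.  In particular it is reduced.  Choose
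a non-zero parameter $p_k$ for each position $k$ outside the subword,
and define
\[ f(p) = f_1 \cdots f_\ell \,, \qquad
   f_k = \begin{cases} \bar s_{i_k} & \text{if $k$ is in the subword,} \\
   y_{i_k}(p_k) & \text{otherwise.} \end{cases} \]
Marsh and Rietsch \cite[Prop.~5.2]{marsh.rietsch} have shown that
$p \mapsto f(p)B$ is an isomorphism from a torus of dimension
$\ell(z)-\ell(u)$ onto the open Deodhar component \cite{deodhar} of the
Richardson variety
\[ R_{u,z} = (B^-uB \cap BzB)/B \,. \]
This component is dense in $R_{u,z}$ and stable under $T$.

Let $\bar u$ be the product of the factors $\bar s_{i_k}$ of $f(p)$,
and let $n(p)$ be obtained from $f(p)$ by replacing each $y_{i_k}(p_k)$
with $n_{i_k}(-p_k^{-1})$.  In the group $\widetilde G$ we then have
\begin{equation}
\label{eqn:two}
f(p) \in U^- \bar u \qquad \text{and} \qquad f(p) \in U\,n(p)\,U \,.
\end{equation}
For the first statement, move each $y_{i_k}(p_k)$ to the left of the
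factors $\bar s_i$ which precede it; by positivity it remains in $U^-$.
The second holds because $y_i(a) \in U n_i(-a^{-1}) U$ and the word is
reduced.

For $w \in W$, let $\Phi(w)$ be the set of positive roots that $w$
makes negative, and put $d(w) = \prod_{\alpha \in \Phi(w)} d_\alpha$.
This is also the product of the numbers $d_i$ over the letters of any
reduced word for $w$.  So the factors of $n(p)$ contribute $d(z)/d(u)$
to the determinant of (\ref{eqn:theta}).  Notice that
$d(w_0w) = d(w_0)/d(w)$.

Now fix a Schubert problem $(u_1,\dots,u_m)$ with $c > 0$, and set
$u_0 = u_m$ and $M = (m-2)N$.  Choose reduced words for $w_0$ and for
each $w_0u_j$, and let $\wb$ be the product of the $\bar s_i$ along the
word for $w_0$.  For $1 \leq j \leq m-2$, let $t_j$ be a list of $N$
parameters, and let $g_j = f(t_j) \in U^-$ be the product associated to
$u = 1$ and $z = w_0$.  Write $G_j = g_1 \cdots g_j$ and $G_0 = 1$.  Our
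flags are
\[ D_j = G_{j-1}B \quad (1 \leq j \leq m-1) \,, \qquad
   D_0 = D_m = w_0B \,. \]
They depend on the $M$ parameters $t = (t_1,\dots,t_{m-2})$, and a
general $m$-tuple of flags is a translate of one of this form.

Let $Z$ be the variety of pairs $(t,F)$ with $F \in X_{u_j}(D_j)$ for
all $j$.  It is geometrically irreducible of dimension $M$.  In fact,
the variety $\widehat Z$ of all tuples $(F,D_1,\dots,D_m)$ satisfying
the same conditions is a bundle over $G/B$ whose fibers are products of
cells.  Its open subset where $D_m$ and $D_1$ are opposite has the form
$G \times^T Z'$, and $Z$ is a non-empty open subset of $Z'$.  The
function field $L = \Q(Z)$ is thus an extension of $\Q(t)$ of degree
$c$.  The solutions of our Schubert problem over a field containing
$\Q(t)$ correspond to the embeddings of $L$ in this field over $\Q(t)$.

A {\em frame\/} for the pair $(D_{j-1},D_j)$ is an element $k \in G$
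with $kw_0B = D_{j-1}$ and $kB = D_j$.  For such a frame the two
conditions $F \in X_{u_{j-1}}(D_{j-1})$ and $F \in X_{u_j}(D_j)$ say
that $k^{-1}F \in R_{u_{j-1},w_0u_j}$.  The requirement that $k^{-1}F$
lie in the open Deodhar component does not depend on $k$.  It defines a
$G$-stable open subset of $\widehat Z$, which is not empty because
$\widehat Z$ maps onto the variety of triples $(F,D_{j-1},D_j)$
satisfying the two conditions.  It is therefore satisfied by the
generic point of $Z$.

We choose frames $k_1,\dots,k_m$ as follows.  Using (\ref{eqn:two}),
write $g_j = a_j\, n(t_j)\, a_j'$ with $a_j, a_j' \in U$, and set
$a_{m-1} = 1$.  Define
\begin{equation}
\label{eqn:frames}
\begin{aligned}
\eta_1 &= 1 \,, & \eta_{j+1} &= n(t_j)^{-1}\, \eta_j\, \wb^{-1}
  && (1 \leq j \leq m-2) \,, \\
k_1 &= 1 \,, & k_{j+1} &= G_{j-1}\, a_j\, \eta_j\, \wb^{-1}
  && (1 \leq j \leq m-1) \,.
\end{aligned}
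\end{equation}
These formulas make sense in both $G$ and $\widetilde G$, and each
$\eta_j$ lies in $T$ or $\widetilde T$, respectively.  They imply that
\begin{equation}
\label{eqn:glue}
k_jU = G_{j-1}\eta_jU = k_{j+1}\wb U \quad (1 \leq j \leq m-1) \,,
\qquad k_mU = \eta_{m-1}\wb^{-1}U \,.
\end{equation}
The first equality is obtained by substituting
$G_{j-2}a_{j-1} = G_{j-1}\,(a'_{j-1})^{-1}\, n(t_{j-1})^{-1}$ when
$j \geq 2$, and the last one holds because $G_{m-2} \in U^-$.  In
particular, $k_j$ is a frame for $(D_{j-1},D_j)$.

The {\em Deodhar parameters\/} of the solution $F$ are now defined by
\[ k_j^{-1}F = f(p_j)B \in R_{u_{j-1},w_0u_j} \qquad
   (1 \leq j \leq m) \,. \]
The list $p_j$ consists of $N - \ell(u_{j-1}) - \ell(u_j)$ non-zero
elements of $L$.  The combined list $p = (p_1,\dots,p_m)$ has
$mN - 2N = M$ entries, the same number as $t$.

\section{The valuations of a solution}
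\label{sec:val}

Let $\nu$ be a valuation of $L$, and form the extension $\widetilde G$
of $G(L)$.  We will follow the position of $F$ once around the polygon
$D_0, D_1, \dots, D_m$.

Lift $F$ to the coset $\widetilde F = f(p_1)U$ in $\widetilde G/U$.  For
each $j$ there is a unique $\tau_j \in \widetilde T$ such that
$\widetilde F = k_jf(p_j)\tau_jU$, and we have $\tau_1 = 1$.  Since
$\wb^{-1}U^- = U\wb^{-1}$, the two statements of (\ref{eqn:two}) give
\[ \delta(k_j\wb U, \widetilde F) = \wb^{-1}\,\bar u_{j-1}\,\tau_j
   \qquad \text{and} \qquad
   \delta(k_jU, \widetilde F) = n(p_j)\,\tau_j \,. \]
By (\ref{eqn:glue}), the second expression for $j$ agrees with the
first one for $j+1$.  That is,
\begin{equation}
\label{eqn:tau}
\tau_{j+1} = \bar u_j^{-1}\, \wb\, n(p_j)\, \tau_j \qquad
(1 \leq j \leq m-1) \,.
\end{equation}
At the end of the polygon we arrive at $k_mU = \wb \eta U$, where
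$\eta = \wb^{-1}\eta_{m-1}\wb^{-1} \in \widetilde T$.  Since we started
from $k_1\wb U = \wb U$, it follows that
\[ n(p_m)\,\tau_m = \eta^{-1}\,\delta(\wb U,\widetilde F)
   = \wb\, \eta_{m-1}^{-1}\, \bar u_0 \,. \]
By (\ref{eqn:frames}) we have
$\eta_{m-1}^{-1} = \wb^{m-2}\, n(t_1) \cdots n(t_{m-2})$.  Together with
(\ref{eqn:tau}) this yields the identity
\begin{equation}
\label{eqn:polygon}
n(p_m)\; \bar u_{m-1}^{-1}\wb\; n(p_{m-1}) \cdots
   \bar u_1^{-1}\wb\; n(p_1)
 = \wb^{m-1}\, n(t_1) \cdots n(t_{m-2})\, \bar u_0
\end{equation}
in $\widetilde N$.

Let $\omega_1,\dots,\omega_M$ be the valuations of the entries of $t$,
and $\xi_1,\dots,\xi_M$ those of the entries of $p$, in the order in
which they occur in (\ref{eqn:polygon}).  Applying $\Theta$ to both
sides and using (\ref{eqn:theta}), we obtain
\begin{equation}
\label{eqn:tensor}
\sum_{k \leq l} P_{kl}\; \xi_k \otimes \xi_l
 = \sum_{k \leq l} Q_{kl}\; \omega_k \otimes \omega_l \,.
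\end{equation}
Here $P$ and $Q$ are triangular integer matrices which depend only on
the chosen words, and
\[ \det P = \prod_{j=1}^m \frac{d(w_0u_j)}{d(u_{j-1})}
   = \frac{d(w_0)^m}{\prod_j d(u_j)^2} \,, \qquad
   \det Q = d(w_0)^{m-2} \,. \]

Assume that $\omega_1,\dots,\omega_M$ are linearly independent.  Then
the right hand side of (\ref{eqn:tensor}) is a tensor of rank $M$.  The
left hand side has rank at most the dimension of the span of
$\xi_1,\dots,\xi_M$, so these elements are independent too.  Since $L$
is a finite extension of $\Q(t)$, its value group $\Lambda = \nu(L^*)$
is a lattice of rank $M$.  Let $e_t$ and $e_p$ be the indices in
$\Lambda$ of the sublattices spanned by the $\omega_k$ and by the
$\xi_k$.  If we write (\ref{eqn:tensor}) in a basis of $\Lambda$ and
take determinants, we get $e_p^2 \det P = e_t^2 \det Q$.  We have
established the following.

\begin{thm}
\label{thm:main}
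Let $(u_1,\dots,u_m)$ be a Schubert problem on $G/B$ with $c>0$, and
let $\nu$ be a valuation of $L$ for which the parameters $t$ have
linearly independent valuations over $\Q$.  Then the Deodhar parameters
$p$ have linearly independent valuations as well.  The ramification
indices $e_t$ and $e_p$ of $\nu$ over $\Q(t)$ and over $\Q(p)$ satisfy
\[ e_t = \kappa\, e_p \,, \qquad \text{where} \quad
   \kappa = \frac{d(w_0)}{d(u_1) \cdots d(u_m)} \,. \]
In particular $e_t = e_p$ when $G$ is simply laced.
\end{thm}

Elements with independent valuations are algebraically independent over
$\Q$.  The theorem therefore applies to {\em every\/} solution over any
valued field, as soon as the parameters $t$ are given independent
valuations in this field.  It also shows that $L$ is a finite extension
of $\Q(p)$.

\begin{example}
\label{exm:quadric}
Let $G = Sp_4$, with $\alpha_1$ short and $\alpha_2$ long, and take the
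problem $(s_2,s_2,s_2,s_1)$.  The first three conditions are hyperplane
sections of the Lagrangian Grassmannian, which is a quadric threefold,
and the last one selects a point in a fiber of the projection from
$G/B$.  Thus $c = 2$.  We have $d(w_0) = 4$, $d(s_1) = 2$, and
$d(s_2) = 1$, so $\kappa = 2$.  This forces $e_t = 2$ and $e_p = 1$.
Whichever independent valuations are given to $t$, the two solutions
have the same valuations and are interchanged by a ramified quadratic
extension.
\end{example}

\section{Rigid Schubert problems}
\label{sec:rigid}

Theorem \ref{thm:main} is useful because the extension $L/\Q(p)$ is
often much simpler than $L/\Q(t)$.  For a complex point $(t,F)$ of $Z$,
let $U_F$ be the unipotent radical of the stabilizer of $F$, and let
$U_j \subset U_F$ be the subgroup which fixes $D_j$.  We will call the
Schubert problem {\em rigid\/} if, for a general point of $Z$, the
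equation
\begin{equation}
\label{eqn:rigid}
x_1 x_2 \cdots x_m = 1 \,, \qquad x_j \in U_j \,,
\end{equation}
has no solution other than $x_1 = \dots = x_m = 1$.  The order of the
factors is the order in which the conditions are listed, and we are
free to choose it.

We claim that $L = \Q(p)$ for a rigid problem.  Since the
characteristic is zero, it is enough to show that a general point
$(t,F)$ of $Z$ is determined by its Deodhar parameters.  Let $(t',F')$
be a point with the same parameters $p$, and with frames $k_j'$ and
flags $D_j'$.  Then $F' = f(p_1)B = F$.  The recursion (\ref{eqn:tau}),
read in $G$, shows that both points give the same elements $\tau_j$.
Hence $k_jf(p_j)\tau_j$ and $k_j'f(p_j)\tau_j$ both lie in $f(p_1)U$,
which means that
\[ b_j = k_j'k_j^{-1} \in U_F \,. \]
We have $b_1 = 1$, and we set $b_{m+1} = 1$.  By the definition of a
frame, $b_jD_j = D_j' = b_{j+1}D_j$ for $j<m$.  The same holds for
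$j=m$, because $D_m' = D_m$.  The elements $x_j = b_j^{-1}b_{j+1}$
therefore solve (\ref{eqn:rigid}).  By rigidity all $b_j$ are equal to
one, so $D_j' = D_j$ for every $j$.  This gives $g_j' = g_j$ and
$t' = t$, which proves the claim.

Now give the parameters $t$ independent valuations $\omega$, and let
$\nu$ be an extension to $L = \Q(p)$.  By Theorem \ref{thm:main},
distinct monomials in $p$ have distinct valuations.  It follows that
$\nu$ is determined by $\xi = \nu(p)$, that its residue field is $\Q$,
and that $e_p = 1$.  Thus $e_t = \kappa$.  In residue characteristic
zero, the degree $c$ of $L/\Q(t)$ is the sum, over all extensions, of
the ramification index times the residue degree \cite{engler.prestel}.
So there are exactly $c/\kappa$ extensions.

If $\kappa = 1$, this says that $L$ has $c$ embeddings in the
henselization of $\Q(t)$, and hence in any henselian valued field
containing $\Q(t)$.  Choose real numbers $\omega_k$ which are
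independent over $\Q$, and set the $k$-th parameter equal to
$\pm s^{\omega_k}$ in the Hahn field $\R((s^{\R}))$.  This field is both
henselian and real closed, and our problem has $c$ transversal
solutions in it.  By Tarski's transfer principle, the same occurs for
some flags over $\R$.  We summarize:

\begin{thm}
\label{thm:rigid}
Let $(u_1,\dots,u_m)$ be a rigid Schubert problem with $c>0$.  Then
$L = \Q(p)$.  If the parameters $t$ are given independent valuations,
then exactly $c/\kappa$ vectors $\xi$ occur as the valuations of the
Deodhar parameters of a solution.  If $\kappa = 1$, in particular if
$G$ is simply laced, then there are real flags for which the Schubert
cells meet transversally in $c$ real points.
\end{thm}

Rigidity can sometimes be read off from the sets $\Phi(u_j)$.  Recall
that a set $I$ of positive roots is an {\em ideal\/} if its root spaces
span a $B$-stable subspace $\uu_I$ of $\uu = \operatorname{Lie}(U)$.  We
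say that $I$ is {\em balanced\/} if
\[ \sum_j |\Phi(u_j) \cap I| = |I| \,. \]
Cutting a Schubert problem along such ideals is the splitting operation
in Purbhoo's root game \cite{purbhoo:vanishing}.

\begin{cor}
Let $c>0$, and let $I_0 \supset I_1 \supset \dots \supset I_r =
\emptyset$ be balanced ideals, where $I_0$ is the set of all positive
roots.  Assume for each $i<r$ that either $\uu_{I_i}/\uu_{I_{i+1}}$ is
abelian, or $I_i \smallsetminus I_{i+1}$ meets at most two of the sets
$\Phi(u_j)$.  Then the Schubert problem is rigid.  If $\kappa = 1$, all
of its solutions can be real.
\end{cor}

\begin{proof}
Take a general point of $Z$, and translate it so that $F = B$.  Each
group $U_j$ is then conjugate under $B$ to $U \cap u_j^{-1}U^-u_j$.  Its
Lie algebra $V_j$ therefore satisfies
$\dim(V_j \cap \uu_I) = |\Phi(u_j) \cap I|$ for every ideal $I$.  The
Killing form identifies $\uu$ with the cotangent space of $G/B$ at $F$,
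and $V_j$ with the conormal space of $X_{u_j}(D_j)$.  Transversality
gives $\uu = \bigoplus V_j$, and so
$\uu_I = \bigoplus (V_j \cap \uu_I)$ whenever $I$ is balanced.

Let $x_1,\dots,x_m$ solve (\ref{eqn:rigid}), and suppose that
$\log x_j \in \uu_{I_i}$ for all $j$.  We claim that
$\sum \log x_j \in \uu_{I_{i+1}}$.  In the abelian case this follows
from the Baker--Campbell--Hausdorff formula.  In the other case, all but
two of the $x_j$ are trivial modulo $\exp(\uu_{I_{i+1}})$, and the
remaining two are inverse to each other modulo this group.  The direct
sum decompositions now imply that $\log x_j \in \uu_{I_{i+1}}$ for every
$j$.  Induction on $i$ shows that all $x_j$ are equal to one.
\end{proof}

A Schubert problem on $G/P$ can be treated by lifting it to $G/B$.  One
uses minimal coset representatives, and adds one condition given by the
longest element of the Weyl group of $P$.  This condition selects a
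point in each fiber of $G/B \to G/P$.  The roots of the unipotent
radical of $P$ then form a balanced ideal, whose complement meets only
one of the sets $\Phi(u_j)$.  If the problem is Levi-movable in the
sense of Belkale and Kumar \cite{belkale.kumar}, then the grading
defined by $P$ supplies the remaining ideals.  The corollary requires
less than this.

\begin{example}
Consider a Schubert problem on the variety of flags
$F_a \subset F_b \subset \C^n$, and assume that the images of its
conditions in the Grassmannian of $a$-planes have total codimension
$a(n-a)$.  Such problems were studied by Richmond \cite{richmond}.  The
assumption says that the ideal
$I_2 = \{ e_i - e_j \mid i \leq a < j \}$ is balanced.  Let $I_1$ be the
union of $I_2$ and $\{ e_i - e_j \mid a < i \leq b < j \}$.  Both
$\uu_{I_2}$ and $\uu_{I_1}/\uu_{I_2}$ are abelian, so all solutions can
be real.  Levi-movability would require in addition that
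$\{ e_i - e_j \mid i \leq a,\ b < j \}$ be balanced.
\end{example}

\section{Relations to counting rules}
\label{sec:rules}

The counting rule of Hodges and Yin rests on three facts in type A
\cite{hodges.yin}.  The Deodhar parameters of each solution have
independent valuations.  These valuations determine the valuation of
$L$, whose ramification index is the absolute value of an integer
determinant.  Finally, one can decide in polynomial time whether a
proposed list of valuations belongs to a solution.

Theorem \ref{thm:main} establishes the first of these facts in all
types.  It also restricts the possible lists: by (\ref{eqn:tensor}) we
have $\xi = A\omega$, where $A$ is a rational matrix such that
$A^{T}PA = Q$.  For rigid problems, Theorem \ref{thm:rigid} gives the
second fact, with every ramification index equal to $\kappa$.  In this
case the parameters $t$ are rational functions of $p$, and $c/\kappa$ is
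the number of preimages of $\omega$ under the piecewise linear map
obtained by tropicalizing these functions.

We have not proved the second fact for general Schubert problems, and
we have no analogue of the third.  Hodges and Yin obtain it by
substituting non-commuting matrices for the parameters, which uses the
linear algebra of type A in an essential way.  They also exhibit a
problem in type A where a ramification index is two
\cite[\S 1.3]{hodges.yin}, so the splitting behind Theorem
\ref{thm:rigid} should not be expected in general.  Theorem
\ref{thm:main} shows that, in simply laced type, all such ramification
takes place in the extension $L/\Q(p)$, whose degree is bounded by the
number of solutions of (\ref{eqn:rigid}).

\end{document}
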